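\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{Constraint equations for $3+1$ vacuum Einstein equations with a translational space-like Killing field: the large data case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\q}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\maketitle

\begin{abstract}
For vacuum space-times with a space-like translational Killing field, the constraint equations reduce to a system on $\R^2$, which Huneau solved for small data. We prove that solutions with the same asymptotic structure exist for data of arbitrary size in the same weighted spaces. The mean curvature is constructed along with the solution, and we show that it cannot be freely prescribed for large data. We then ask when the end can have a positive holonomy angle, as a static cone does. For smooth compactly supported energy and momentum densities $\mu$ and $J$, we prove that this is possible whenever $\int(\mu+|J|)<2\pi$. The constant $2\pi$ is optimal. No rotational symmetry is assumed.
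\end{abstract}

\section{Introduction}
A vacuum space-time which is invariant under a space-like translation is described by $2+1$ dimensional gravity coupled to a wave map. Its initial data live on a surface, where they have to solve the constraint equations. Compact surfaces were treated by Choquet-Bruhat and Moncrief \cite{cbm} for constant mean curvature, and by Gicquaud and Huneau \cite{gh} for variable mean curvature.

On the plane, the equations were solved by Huneau \cite{h1} for data which are small in a weighted Sobolev space. She refined the asymptotic expansion in \cite{h2}, again for small data, on the way to the stability theorem \cite{h3}. The large data case is raised as an open problem in \cite{h1}. To our knowledge, the existence theory for general data on the plane has remained perturbative since then. We refer to \cite{ccqw} for a recent review of Cauchy problems in dimension $2+1$.

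More is known about obstructions. In dimension $2+1$ the mass is a deficit angle \cite{djt}, so that the Hamiltonian is bounded from above \cite{av}. Menotti and Seminara \cite{ms}, extending the work \cite{cfgo} on point particles, showed that the deficit angle measured by the holonomy dominates the total rest mass of the sources. An end modelled on a static cone can therefore surround only a limited amount of rest mass.

We prove two existence theorems. The first shows that all data in the spaces of \cite{h1}, whatever their size, admit a solution of the form found in \cite{h1}. The second gives solutions with a positive holonomy angle under an explicit scale invariant condition, whose constant is optimal.

\subsection{Reduction of the Einstein equations}
Write the space-time metric as $e^{-2\gamma}\mathbf g+e^{2\gamma}(dx^3+\mathbf A)^2$, where the Lorentzian metric $\mathbf g$, the function $\gamma$ and the one-form $\mathbf A$ are defined on $\R^{1+2}$. Let $\omega$ be the twist potential. The vacuum equations say that $u=(\gamma,\omega)$ is a wave map into the plane with metric $2d\gamma^2+\frac12e^{-4\gamma}d\omega^2$, and that the Ricci tensor of $\mathbf g$ equals $\partial_\alpha u.\partial_\beta u$. The dot denotes the scalar product of the target. Details are in \cite{cb,h1}.

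\subsection{Constraint equations}
Let $\mathbf n$ be the unit normal to the initial surface. We use the rescaled variables of \cite{h1}, in which the metric, the second fundamental form and the velocity of $u$ are
$$g=e^{2\lambda}|dx|^2,\qquad K=e^{\lambda}\Big(H+\frac\tau2I\Big),\qquad \dot u=e^\lambda\mathbf n(u),$$
with $H$ symmetric and traceless. The constraints read
\begin{equation}\label{sys0}
\left\{\begin{array}{l}
\partial_iH_{ij}+H_{ij}\partial_i\lambda=-\dot u.\partial_ju+\frac12\partial_j\tau-\frac12\tau\partial_j\lambda,\\[2pt]
\Delta\lambda+\frac12\dot u^2+\frac12|\nabla u|^2+\frac12|H|^2-\frac{\tau^2}4=0.
\end{array}\right.
\end{equation}
Set
$$\mu=\tfrac12(\dot u^2+|\nabla u|^2),\qquad J_j=\dot u.\partial_ju,\qquad P=\tfrac\tau2I-H,\qquad P^*=(\tr P)I-P.$$
Then $|J|\le\mu$, and this is the only relation between $\mu$ and $J$ that we use. The system \eqref{sys0} becomes
\begin{equation}\label{sys}
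\Delta\lambda-\det P=-\mu,\qquad \dv P-P^*\nabla\lambda=J.
\end{equation}
The first equation is the Lichnerowicz equation, and the second is the momentum constraint.

Let $(r,\theta)$ be polar coordinates. Put $t=\ln r$ and $\ell=\lambda+t$, and let $\left(\begin{smallmatrix}p&j\\ j&q\end{smallmatrix}\right)$ be the matrix of $rP$ in the orthonormal frame $(e_r,e_\theta)$. With subscripts denoting derivatives, \eqref{sys} takes the form
\begin{equation}\label{cyl}
\begin{aligned}
\ell_{tt}+\ell_{\theta\theta}-pq+j^2&=-r^2\mu,\\
p_t+j_\theta-q\ell_t+j\ell_\theta&=r^2J\cdot e_r,\\
j_t+q_\theta+j\ell_t-p\ell_\theta&=r^2J\cdot e_\theta.
\end{aligned}
\end{equation}

\section{Main results}
\subsection{Weighted Sobolev spaces and asymptotics}
We write $B_R=B(0,R)$ for open Euclidean discs. We fix a smooth function $\chi(r)$ with values in $[0,1]$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. The space $H^s_\delta$, of functions or tensors on $\R^2$, is defined by the norm
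$$\|f\|_{H^s_\delta}=\sum_{i\le s}\|(1+r^2)^{\frac{\delta+i}2}\nabla^if\|_{L^2}.$$
The following class of solutions comes from \cite{h1}.

\begin{df}\label{class}
Let $-1<\delta<0$ and $H_\theta=\frac{\chi(r)}{2r}(I-2e_r\otimes e_r)$. A solution of \eqref{sys0} is \emph{of class $\delta$} if
$$\lambda=-\alpha\chi(r)\ln r+\wt\lambda,\qquad H=h(\theta)H_\theta+\wt H,\qquad \tau=\frac{\chi(r)}rh(\theta)+\wt\tau,$$
with $\alpha<1$, $h\in L^\infty(\Sp)$, $\wt\lambda\in H^2_\delta$ and $\wt H,\wt\tau\in H^1_{\delta+1}$.
\end{df}

The conditions on $H$ and $\tau$ amount to $P-\frac{\chi h}{r}e_r\otimes e_r\in H^1_{\delta+1}$. Since $\alpha<1$, the metric $g$ is complete and asymptotic to a cone. As in \cite{h1}, we decompose $h=b(\theta)+\rho\cos(\theta-\eta)$, with $b$ orthogonal to $\cos\theta$ and $\sin\theta$.

If $(\lambda,P)$ solves \eqref{sys} and $c>0$, then
\begin{equation}\label{scal}
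\big(\lambda(cx)+c',\,cP(cx)\big)\quad\text{solves \eqref{sys} with data}\quad c^2(\mu,J)(cx).
\end{equation}
When $h\in H^1(\Sp)$ and $c'=\alpha\ln c$, this transformation preserves the class, as well as $\alpha$, $h$, $\int\mu$ and $\int|J|$.

\begin{df}
Let $\Phi:\R\to\R$ be the map $\beta(0)\mapsto\beta(2\pi)$ for the equation
\begin{equation}\label{ode}
\frac{d\beta}{d\theta}=1-\alpha+h(\theta)\cos\beta.
\end{equation}
The \emph{angle at infinity} of the solution is the translation number $\Theta=\lim_{n\to\infty}\Phi^n(0)/n$.
\end{df}

The geometric meaning of $\Theta$ is explained in the comments below. We use the classical properties of the translation number of increasing homeomorphisms commuting with $\beta\mapsto\beta+2\pi$. It is continuous and invariant under conjugation, it lies between the extrema of $\Phi-\mathrm{id}$, and it is positive exactly when $\Phi>\mathrm{id}$. In particular
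\begin{equation}\label{low}
\Theta\ge2\pi(1-\alpha)-\int_{\Sp}|h|.
\end{equation}
Also $\Theta\ge0$, since solutions of \eqref{ode} cannot cross $\pi/2$ downwards.

\subsection{Main results}
The main theorem of \cite{h1} assumes that $\varepsilon=2\int\mu$ is small and that
$$\|\mu\|_{H^0_{\delta+2}}+\|\wt\tau\|_{H^1_{\delta+1}}+\|b\|_{L^\infty}\lesssim\varepsilon.$$
It gives a unique small solution of class $\delta$ with these $\wt\tau$ and $b$. Our first theorem gives existence with no restriction on the size of the data.

\begin{thm}\label{main1}
Let $-1<\delta<0$ and $\dot u^2,|\nabla u|^2\in H^0_{\delta+2}$. Then \eqref{sys0} has a solution of class $\delta$, with $h\in H^1(\Sp)$. More precisely, there is $C(\delta)>0$ such that a solution of this kind exists for every
$$\alpha\le-C(\delta)\big(1+\|\mu\|^2_{H^0_{\delta+2}}\big).$$
\end{thm}

The second theorem controls the angle at infinity.

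\begin{thm}\label{main2}
Let $\dot u$ and $\nabla u$ be smooth and compactly supported, with $\int\mu<2\pi$, and let $Q>\int|J|$. Then \eqref{sys0} has a smooth solution which is of class $\delta$ for every $-1<\delta<-\frac1{2\pi}\int\mu$, and which satisfies
$$K\ge0,\qquad h\ge0,\qquad\int_{\Sp}h\le Q,\qquad -Q\le2\pi\alpha\le\int\mu.$$
The function $h$ is smooth, and $\wt\lambda\in H^s_\delta$, $\wt H,\wt\tau\in H^s_{\delta+1}$ for all $s$. Moreover $\Theta\ge2\pi-\int\mu-Q$. Consequently, there is a solution with $\Theta>0$ as soon as
\begin{equation}\label{thr}
\int(\mu+|J|)<2\pi,
\end{equation}
and in particular as soon as $\int(\dot u^2+|\nabla u|^2)<2\pi$.
\end{thm}

In the opposite direction we have the inequality of Menotti and Seminara \cite{ms}, which we will check at the regularity of Definition \ref{class}.

\begin{prp}\label{mass}
If a solution of class $\delta$ has $\Theta>0$, then $\Theta\le2\pi-\int\sqrt{\mu^2-|J|^2}$.
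\end{prp}

\begin{cor}\label{non}
If $\int\sqrt{\mu^2-|J|^2}\ge2\pi$, every solution of class $\delta$ has $\Theta=0$ and $\int b\neq0$. In particular there is no such solution with $b=0$, whatever $\wt\tau$ is, and the constant $2\pi$ in \eqref{thr} is optimal.
\end{cor}

\begin{proof}
Proposition \ref{mass} gives $\Theta=0$. Suppose that $\int h=\int b=0$. The time $2\pi$ map of $\beta'=h\cos\beta$ is the flow of $\cos\beta\,\partial_\beta$ at time $\int h$, hence the identity. Since $1-\alpha>0$, comparison gives $\Phi>\mathrm{id}$, a contradiction. For the last claim take $\dot u=0$ and $\int\mu=2\pi$.
\end{proof}

\paragraph{Comments on Theorems \ref{main1} and \ref{main2}}
\begin{enumerate}
\item In \cite{h1}, $\wt\tau$ and $b$ are free. Here they are part of the solution, and we claim no uniqueness. By Corollary \ref{non}, existence in the class $\delta$ with freely prescribed $\wt\tau$ and $b$ is false for large data.
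\item Condition \eqref{thr} involves no weighted norm. It allows data concentrated at many points and at very different scales, which are not covered by \cite{h1,h2} even when their energy is small.
\item To interpret $\Theta$, put $a=1-\alpha$, and let $(e_0,e_1,e_2)(\theta)$ be a Lorentz frame of $\R^{1+2}$ with $e_0'=he_2$, $e_1'=ae_2$, $e_2'=he_0-ae_1$. The surface $(r,\theta)\mapsto a^{-1}r^ae_1(\theta)$ carries exactly the leading terms of Definition \ref{class}. The null direction of $e_0+\cos\beta\,e_1-\sin\beta\,e_2$ is constant if and only if \eqref{ode} holds. Thus $\Phi$ is the Lorentz holonomy at infinity, acting on null directions. When $0<\Theta<2\pi$, this holonomy is a rotation, namely that of the static cone of total angle $\Theta$. For $h=0$ one has $\Theta=2\pi(1-\alpha)$. In general the invariant deficit angle is $2\pi-\Theta$, rather than $2\pi\alpha$.
\item For the data of Corollary \ref{non}, the solutions given by Theorem \ref{main1} are complete but do not have the holonomy of a static cone. By the corollary, no solution of class $\delta$ does.
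\item We do not decide whether $\Theta>0$ is possible when $\int\sqrt{\mu^2-|J|^2}<2\pi\le\int(\mu+|J|)$, nor whether Theorem \ref{main2} extends to data without compact support.
\end{enumerate}

\subsection{Outline of the proof}
The system \eqref{sys} has three equations for four unknowns. As in gluing constructions \cite{cs}, we exploit this freedom rather than fix $\tau$.

\paragraph{Data of arbitrary size.} We perturb a nearly null cone in Minkowski space, rounded off at its tip, for which $h=N$ is a large constant. The linearized equations have a right inverse for which the quadratic terms gain a factor $N^{-1/2}$. The tip is placed at a scale where the data are negligible.

\paragraph{Solving the momentum constraint.} For Theorem \ref{main2} we start from a function $F\ge0$ and solve $\Delta\lambda=F-\mu$. We then obtain $P$ by superposing nonnegative rank one tensors carried by geodesic rays of $g$. Superposition along curves is a known way of inverting the divergence, see \cite{mt,imot}. What matters here is that $P\ge0$. It implies that the curvature of $g$ stays below $\mu$, so that geodesics cannot be trapped when $\int\mu<2\pi$.

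\paragraph{Solving the Lichnerowicz equation.} It remains to find a fixed point of $F\mapsto\det P$. The a priori bounds come from the monotonicity of the holonomy, applied to large discs and then to small ones.

\medskip
Sections \ref{lin} and \ref{pf1} contain the proof of Theorem \ref{main1}. Section \ref{hol} is about the holonomy. Theorem \ref{main2} is proved in Sections \ref{mom}, \ref{lic} and \ref{pf2}.

\section{The linearized constraint equations}\label{lin}
Let $N\ge3$ and $a=\sqrt{1+N^2}$. Choose a smooth function $\phi(t)$ with $\phi=0$ for $t\le-1$ and $\sinh\phi=N$ for $t\ge0$. By \eqref{cyl}, the formulas
$$\ell_t=\cosh\phi,\qquad p=\sinh\phi,\qquad j=0,\qquad q=\phi'$$
define a smooth radial solution $U_N=(\lambda_N,P_N)$ of \eqref{sys} with $\mu=0$ and $J=0$. Near the origin, $\lambda_N$ is constant and $P_N=0$.

The left-hand side of \eqref{sys} at $U_N+U$ is $LU+\q B(U,U)$. Here $L$ is linear, and $\q B$ is a symmetric bilinear expression in the components $(\nabla\lambda,P)$ of $U$. For $t\ge0$ we write $U=(\ell,p,j,q)$, where these letters now denote perturbations. In the polar frame,
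\begin{align}
r^2LU=L_NU&:=(\ell_{tt}+\ell_{\theta\theta}-Nq,\;\;p_t+j_\theta-aq,\;\;j_t+q_\theta+aj-N\ell_\theta),\nonumber\\
r^2\q B(U,U)&=(j^2-pq,\;\;j\ell_\theta-q\ell_t,\;\;j\ell_t-p\ell_\theta).\label{quad}
\end{align}
Note that \eqref{quad} contains no term $p^2$.

We invert $L$ separately on the cylinder $\R\times\Sp$ and on the disc $\Omega=\{t<3\}$. For a Lipschitz weight $w(t)>0$ with $|w'|\le w$, set
$$\|f\|_{w,k}=\sum_{i\le k}N^{-i}\|w\nabla_{t,\theta}^if\|_{L^2(dtd\theta)}.$$

\begin{prp}\label{cylinv}
There is a linear operator $\q G_N$ with the following properties. If $f$ is supported in $t\ge2$ and $\|f\|_{w,0}<\infty$, then $\q G_Nf=(\ell,p,j,q)$ is supported in $t\ge1$ and $L_N\q G_Nf=f$. There is also a function $\bar p$, supported in $t\geq1$, such that $V=(\ell_t,\ell_\theta,p-\bar p,j,q)$ satisfies
\begin{equation}\label{e1}
N^2\|\ell\|_{w,2}+N\|V\|_{w,1}+\|\bar p_t\|_{w,1}\le C\|f\|_{w,0},
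\end{equation}
\begin{equation}\label{e2}
\|wV\|_{L^4}\le CN^{-\frac12}\|f\|_{w,0},\qquad
|\bar p(t,\theta)|\le CN^{\frac12}\Big(\int_1^tw^{-2}\Big)^{\frac12}\|f\|_{w,0}\quad(t\ge1).
\end{equation}
The constant $C$ is independent of $N$ and $w$.
\end{prp}

\begin{prp}\label{discinv}
The operator $L:H^2(\Omega)\times H^1(\Omega)\to L^2(\Omega)$ has a bounded right inverse.
\end{prp}

\subsection{Proof of Proposition \ref{cylinv}}
Let $\q E$ be the convolution, in $z=(t,\theta)$, with $\frac1{2\pi}(1-\chi(2N|z|))\ln(N|z|)$. Then $(\partial_t^2+\partial_\theta^2)\q E=1-\q R$, where $\q R$ has kernel $N^2R(Nz)$ for a fixed $R\in C^\infty_c$. Both kernels are supported in $|z|\le1/N$. The Fourier multiplier of $\q E$ is bounded by $C(N^2+|\xi|^2)^{-1}$. Hence
$$N^2\|\q Ef\|_{w,k+2}+\|\q Rf\|_{w,k+1}\le C_k\|f\|_{w,k}.$$
For $w=1$ this is Plancherel's theorem, and the general case follows by a partition of unity in $t$.

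For $f=(f_0,f_1,f_2)$ define $\q Pf$ by
$$\ell=\q Ef_0,\qquad p=-q=\partial_t\q Ef_1-\partial_\theta\q Ef_2,\qquad j=\partial_\theta\q Ef_1+\partial_t\q Ef_2.$$
Then $\q Kf:=f-L_N\q Pf=\q Rf+(Nq,\,aq,\,N\ell_\theta-aj)$. As $a\le2N$, we get $\|\q Kf\|_{w,k+1}\le C_k\|f\|_{w,k}$. Thus $U'=\q P(1+\q K+\q K^2)f$ satisfies \eqref{e1} with $\bar p=0$, and
$$L_NU'=f-f^*,\qquad f^*=\q K^3f,\qquad\|f^*\|_{w,3}\le C\|f\|_{w,0}.$$
Both $U'$ and $f^*$ are supported in $t\ge2-3/N\ge1$.

We solve $L_NU''=f^*$ with $U''=(0,\bar p,j,q)$, where
$$q=-f_0^*/N,\qquad j_t+aj=f_2^*-q_\theta,\qquad\bar p_t=f_1^*+aq-j_\theta,$$
and $j=\bar p=0$ for $t\le1$. Convolution with $e^{-at}1_{t>0}$ has norm at most $1/(a-1)$ for $\|\cdot\|_{w,k}$. We obtain in turn that $N\|q\|_{w,3}$, $N\|j\|_{w,2}$ and $\|\bar p_t\|_{w,1}$ are bounded by $C\|f\|_{w,0}$. So $\q G_Nf=U'+U''$ satisfies \eqref{e1}.

The first bound in \eqref{e2} follows from $\|v\|_{L^4}^2\le C\|v\|_{L^2}\|v\|_{H^1}$ applied to $wV$. For the second, apply $\|v\|^2_{L^\infty(\Sp)}\le C\|v\|_{L^2(\Sp)}\|v\|_{H^1(\Sp)}$ to $\bar p_t(t,\cdot)$, integrate in $t$, and use the Cauchy--Schwarz inequality. \qed

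\subsection{Proof of Proposition \ref{discinv}}
It suffices to prove surjectivity. We look for $U=(\lambda,P)$ with $P$ traceless, and set $Z=(\partial_1\lambda-i\partial_2\lambda,\,P_{11}-iP_{12})$. In Cartesian components, $LU=f$ becomes
\begin{equation}\label{cr}
(\partial_1+i\partial_2)Z+\q AZ=(f_0,f_1-if_2).
\end{equation}
Here $\q A$ is a smooth field of $\R$-linear maps of $\mathbb C^2$, and the first component of $\q AZ$ is real. If $Z\in H^1(\Omega;\mathbb C^2)$ solves \eqref{cr}, the imaginary part of the first equation shows that $Z_1$ does come from a real $\lambda\in H^2(\Omega)$.

The operator $\partial_1+i\partial_2:H^1(\Omega)\to L^2(\Omega)$ is onto and $\q A$ is compact between these spaces, so their sum has closed range. Let $W$ be orthogonal to this range, and extend it by zero. Then $(\partial_1-i\partial_2)W=\q A^TW$ on $\R^2$, so $W\in H^1(\R^2)$. For $s>0$, the operator $X=e^{sr^2}(\partial_1-i\partial_2)e^{-sr^2}$ satisfies $[X^*,X]=8s$. As $W$ has compact support, this gives the Carleman estimate
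$$8s\|e^{sr^2}W\|_{L^2}^2\le\|e^{sr^2}(\partial_1-i\partial_2)W\|_{L^2}^2\le\|\q A\|_{L^\infty}^2\|e^{sr^2}W\|^2_{L^2}.$$
Taking $s$ large gives $W=0$. \qed

\section{Proof of Theorem \ref{main1}}\label{pf1}
Let $\kappa=1+\delta\in(0,1)$, $T\ge3$ and $w=e^{\kappa|t-T|}$. In this section $C$ depends only on $\delta$, and $C_N$ only on $\delta$ and $N$. Let $\q Y$ be the Banach space with norm
$$\|f\|_{\q Y}=e^{\kappa T}\|f\|_{L^2(\Omega)}+\|wr^2f\|_{L^2(\{t\ge3\},\,dtd\theta)}.$$
By \eqref{scal}, it is enough to solve \eqref{sys} with right-hand side $f_*(x)=e^{-2T}(-\mu,J)(e^{-T}x)$. We have $\|f_*\|_{L^2(\Omega)}\le Ce^{-T}\|\mu\|_{L^2}$. The second term in $\|f_*\|_{\q Y}$ is at most $C\|\max(r^{1-\kappa},r^{1+\kappa})\mu\|_{L^2(\R^2)}$. Therefore, uniformly in $T$,
\begin{equation}\label{data}
\|f_*\|_{\q Y}\le C\|\mu\|_{H^0_{\delta+2}}.
\end{equation}

\paragraph{A right inverse on the plane.} Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ for $t\le2$. Given $f\in\q Y$, let $U_0$ be the solution of $LU_0=f$ in $\Omega$ from Proposition \ref{discinv}. Set $\q G=\q G_1+\q G_2$, where
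$$\q G_1f=\q G_N(r^2f1_{t\ge3}),\qquad \q G_2f=\zeta U_0+\q G_N\big(r^2(f1_\Omega-L(\zeta U_0))\big).$$
The last argument of $\q G_N$ is supported in $2\le t\le3$, and $L\q Gf=f$.

Suppose $\|f\|_{\q Y}\le1$. On $t\ge0$, decompose $\q G_if$ into $V_i$ and $\bar p_i$ as in Proposition \ref{cylinv}, counting $\zeta U_0$ in $V_2$. That proposition, with the weight $w$, gives
$$\|wV_1\|_{L^2}\le CN^{-1},\qquad\|wV_1\|_{L^4}\le CN^{-\frac12},\qquad|\bar p_1|\le CN^{\frac12}\min(1,e^{\kappa(t-T)}).$$
With the weight $e^{\kappa t}$, and together with Proposition \ref{discinv}, it gives
$$\|U_0\|_{H^2\times H^1}+\|e^{\kappa t}V_2\|_{L^2\cap L^4}+\|\bar p_2\|_{L^\infty}\le C_Ne^{-\kappa T}.$$

\paragraph{The quadratic terms.} Let $f'$ also have norm at most $1$. By \eqref{quad}, on $t\geq0$ the expression $r^2\q B(\q Gf,\q Gf')$ is a sum of products $VV'$, $\bar pV'$ and $V\bar p'$. We estimate them in $L^2$ with the weight $w\ge1$.
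\begin{itemize}
\item If both factors come from $\q G_1$, we have $\|wV_1V_1'\|_{L^2}\le CN^{-1}$ and $\|w\bar p_1V_1'\|_{L^2}\le CN^{-1/2}$.
\item The mixed terms $V_1V_2'$ and $V_1\bar p_2'$ are bounded by $C_Ne^{-\kappa T}$, putting the weight on $V_1$. The same bound holds for $\bar p_1V_2'$, because $w|\bar p_1|\le CN^{1/2}e^{\kappa t}$.
\item If both factors come from $\q G_2$, the bound $C_Ne^{-\kappa T}$ follows from $w\le e^{\kappa T}e^{\kappa t}$.
\end{itemize}
On $t\le0$ only $U_0$ and $U_0'$ contribute, and we use $H^1\subset L^4$. Since $w$ is comparable to $e^{\kappa T}$ on $0\le t\le3$, we conclude that
\begin{equation}\label{bil}
\|\q B(\q Gf,\q Gf')\|_{\q Y}\le\epsilon\|f\|_{\q Y}\|f'\|_{\q Y},\qquad\epsilon=CN^{-\frac12}+C_Ne^{-\kappa T}.
\end{equation}

\paragraph{The fixed point.} Let $N\ge C'(1+\|\mu\|^2_{H^0_{\delta+2}})$ with $C'=C'(\delta)$ large, and then take $T$ large. By \eqref{data} we have $4\epsilon\|f_*\|_{\q Y}<1$. By \eqref{bil}, the map $f\mapsto f_*-\q B(\q Gf,\q Gf)$ is a contraction of the closed ball of radius $2\|f_*\|_{\q Y}$. If $f$ is its fixed point, then $U_N+\q Gf\in H^2_{loc}\times H^1_{loc}$ solves \eqref{sys} with right-hand side $f_*$.

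It remains to read off the asymptotics. Put $V=V_1+V_2$ and $\bar p=\bar p_1+\bar p_2$. By \eqref{e1}, on $t\ge0$ the perturbation satisfies $e^{\kappa t}\ell\in H^2$ and $e^{\kappa t}V,\,e^{\kappa t}\bar p_t\in H^1$. Hence
$$h=N+\int_1^\infty\bar p_t\,dt\in H^1(\Sp),$$
and $e^{\kappa t}(N+\bar p-h)=-e^{\kappa t}\int_t^\infty\bar p_t$ belongs to $H^1$ by Young's inequality. In Cartesian terms these are the conditions of Definition \ref{class}, once a constant is added to $\lambda$. The value of $\alpha$ is $1-\sqrt{1+N^2}$. Since $N$ is any real number above the stated bound, Theorem \ref{main1} follows. \qed

\section{The angle at infinity}\label{hol}
Here we prove Proposition \ref{mass}, together with the following local inequality. The method, which follows the holonomy along expanding loops, is that of \cite{ms}.

\begin{prp}\label{local}
Let $(\lambda,P)$ be a smooth solution of \eqref{sys} with $|J|\le\mu$. For every disc $B$, with outer unit normal $n$,
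$$\int_B\Delta\lambda\le\int_{\partial B}|Pn|.$$
\end{prp}

\subsection{Monotonicity of the holonomy}
Consider a solution which is either smooth or of class $\delta$. The matrices
$$E_0=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad E_1=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad E_2=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}$$
satisfy $[E_0,E_1]=-E_2$, $[E_0,E_2]=E_1$ and $[E_1,E_2]=E_0$. For $X=\sum x_iE_i$ we have $4\det X=x_0^2-x_1^2-x_2^2$. The convex cone $\q C=\{x_0\le-(x_1^2+x_2^2)^{1/2}\}$ is therefore invariant under conjugation by $SL_2(\R)$. On the rays spanned by $(\cos\frac\beta2,\sin\frac\beta2)$, the matrix $X$ induces the vector field
\begin{equation}\label{vf}
(x_0+x_1\cos\beta-x_2\sin\beta)\partial_\beta.
\end{equation}
It is nonpositive for $X\in\q C$, and negative for $X$ in the interior of $\q C$.

Set $M=\ell_tE_0+pE_1+jE_2$ and $\widehat M=-\ell_\theta E_0-jE_1-qE_2$. Then \eqref{cyl} says that
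$$\q F:=M_t-\widehat M_\theta+[M,\widehat M]=r^2\big(-\mu E_0+(J\cdot e_r)E_1+(J\cdot e_\theta)E_2\big)\in\q C.$$
Define $\Psi(t,\theta)\in SL_2(\R)$ by $\Psi(0,0)=I$, by $\Psi_t=\widehat M\Psi$ on $\theta=0$, and by $\Psi_\theta=M\Psi$. One computes $\partial_\theta\big(\Psi^{-1}(\Psi_t-\widehat M\Psi)\big)=\Psi^{-1}\q F\Psi$. So $W(t)=\Psi(t,0)^{-1}\Psi(t,2\pi)$ satisfies
\begin{equation}\label{W}
W'=W\Xi,\qquad\Xi=\int_0^{2\pi}\Psi^{-1}\q F\Psi\,d\theta\in\q C.
\end{equation}

To justify this in the class $\delta$, approximate $\wt\lambda,\wt H,\wt\tau$ in their norms, and $h$ in $L^2$, by smooth functions. On compact intervals of $t$, the trace theorem shows that $M(t,\cdot)$ converges in $L^1(\Sp)$ uniformly in $t$, and that $\widehat M(\cdot,0)$ converges in $L^1$. The expression defining $\q F$ converges in $L^1$, because it does not contain $p_\theta$. The integrated form of $W'=W\Xi$ thus passes to the limit.

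Let $\Phi_t$ be the time $2\pi$ map of
\begin{equation}\label{odet}
\frac{d\beta}{d\theta}=\ell_t+p\cos\beta-j\sin\beta.
\end{equation}
Conjugating $\Phi_t$ by the action of $\Psi(t,0)$ gives a lift $\wt W_t:\R\to\R$ of the action of $W(t)$, which is continuous in $t$. By \eqref{vf} and \eqref{W}, $\wt W_t(\beta)$ is nonincreasing in $t$.

Near the origin, $Z=(\nabla\lambda,P)$ is in $H^1$. So $Z$ is integrable on the segment $\{\theta=0,\ r\le1\}$, and $\int_{\partial B_r}|Z|\le C\|Z\|_{H^1(B_r)}\to0$ as $r\to0$. It follows that, as $t\to-\infty$, $\Psi(t,0)$ has a limit and $M(t,\cdot)\to E_0$ in $L^1$. Hence $\wt W_t\to\mathrm{id}+2\pi$, and for all $t$
\begin{equation}\label{upper}
\wt W_t\le\mathrm{id}+2\pi,\qquad\Phi_t\le\mathrm{id}+2\pi.
\end{equation}

\subsection{Proof of Propositions \ref{local} and \ref{mass}}
\begin{proof}[Proof of Proposition \ref{local}]
We may center $B$ at the origin. Integrating \eqref{odet} and using \eqref{upper} gives $\int(\ell_t-1)\,d\theta\le\int\sqrt{p^2+j^2}\,d\theta$, which is the claim.
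\end{proof}

\begin{proof}[Proof of Proposition \ref{mass}]
By the trace theorem, $M(t,\cdot)\to(1-\alpha)E_0+hE_1$ in $L^1$ as $t\to\infty$. So the translation number $\phi(t)\le2\pi$ of $\wt W_t$ decreases to $\Theta>0$. In particular $\wt W_t>\mathrm{id}$ for all $t$.

Let $m(t)=\int r^2\sqrt{\mu^2-|J|^2}\,d\theta$, which we may assume is not almost everywhere zero. Consider the half-line of those $t$ for which $\int_{-\infty}^tm>0$. Since $\Xi$ is interior to $\q C$ wherever $m>0$, on this half-line we have $\mathrm{id}<\wt W_t<\mathrm{id}+2\pi$. Then $W$ has no real eigenvector, so $W=Oe^{\phi E_0}O^{-1}$ with $O\in SL_2(\R)$ and $0<\phi<2\pi$.

Let $x_0$ be the $E_0$ component of $O^{-1}\Xi O$. We have $\tr W=2\cos\frac\phi2$ and $\tr(W\Xi)=-x_0\sin\frac\phi2$. So $\phi$ is locally absolutely continuous, and $\phi'=x_0$. Every conjugate of $\q F$ has $E_0$ component at most $-r^2\sqrt{\mu^2-|J|^2}$. Therefore $\phi'\le-m$, and integration concludes the proof.
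\end{proof}

\section{The momentum constraint}\label{mom}
From now on the hypotheses are those of Theorem \ref{main2}. By \eqref{scal} we may assume that $\mu$ has compact support in $B_1$. We set
$$a_0=1-\frac1{2\pi}\int\mu\in(0,1],$$
and fix $0<\sigma<a_0$. Let $Y$ be the Banach space of continuous functions with norm $\sup(1+r)^{2+\sigma}|F|$, and let $Y_+$ be its nonnegative cone. To $F\in Y_+$ we associate
$$\lambda(x)=\frac1{2\pi}\int\ln|x-z|\,(F-\mu)(z)\,dz,\qquad\alpha=\frac1{2\pi}\int(\mu-F)\le1-a_0.$$
By standard estimates on this integral, $\nabla\lambda$ is bounded and log-Lipschitz, and
\begin{equation}\label{asym}
|\lambda+\alpha\ln r|+|x\cdot\nabla\lambda+\alpha|=O(r^{-\sigma})\quad\text{as }r\to\infty.
\end{equation}
These bounds are uniform on bounded subsets of $Y_+$.

Write $v=(\cos\beta,\sin\beta)$ and $v^\perp=(-\sin\beta,\cos\beta)$. We parametrize the geodesics of $g=e^{2\lambda}|dx|^2$ by \emph{Euclidean} arc length, so that
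$$\dot x=v,\qquad\dot\beta=\nabla\lambda\cdot v^\perp.$$
By Osgood's uniqueness theorem this defines a flow $\varphi_s$ on $\R^2\times\Sp$. When $F$ is smooth, the flow preserves the measure $e^\lambda dxd\beta$.

Take $\zeta\in C_c^\infty(B_1;[0,1])$ equal to $1$ on the support of $J$. For $\epsilon>0$ put
$$S(x,v)=\zeta\sqrt{|J|^2+\epsilon^2}\;\frac{1-|\xi|^2}{2\pi|v-\xi|^2},\qquad\xi=\frac J{\sqrt{|J|^2+\epsilon^2}}.$$
The last factor in $S$ is the Poisson kernel, which has mass $1$ and mean $\xi$. So $S$ is smooth and nonnegative, and for a small $\epsilon$, which we now fix,
\begin{equation}\label{S}
\int Sv\,d\beta=J,\qquad\iint S\,dxd\beta\le Q.
\end{equation}
We define
\begin{equation}\label{defP}
f(x,v)=e^{\lambda(x)}\int_0^\infty(e^{-\lambda}S)(\varphi_{-s}(x,v))\,ds,\qquad P[F]=\int f\,v\otimes v\,d\beta.
\end{equation}
Then $P=P[F]$ is nonnegative, and
\begin{equation}\label{det}
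\det P=\frac12\iint f(x,v)f(x,v')\sin^2(\beta-\beta')\,d\beta d\beta'.
\end{equation}
Finally, for $R\ge1$ we put
$$\lambda^*(R)=\frac1{2\pi}\int\ln(R+|z|)F(z)\,dz-(1-a_0)\ln R,\qquad\Lambda=\lambda^*(1)-\inf_{B_1}\lambda.$$
In this section, constants $C$ depend only on $\mu$, $S$ and an upper bound for $\int F$.

\begin{prp}\label{solP}
For $F\in Y_+$, the tensor $P[F]$ is well defined and continuous, and
\begin{equation}\label{decay}
\det P[F]\le Ce^{2\Lambda}(2+r)^{-2-2a_0}\ln^4(2+r).
\end{equation}
If $F$ is smooth, then $P=P[F]$ is smooth and $\dv P-P^*\nabla\lambda=J$. The map $F\mapsto\det P[F]$ is continuous from $Y_+$ to $Y_+$, and sends bounded sets to relatively compact sets.
\end{prp}

The proof rests on two lemmas. The first is a quantitative non-trapping statement. It is related to classical estimates for curves on surfaces of bounded integral curvature \cite{bz,resh}, and the computation of the turning of a curve from the logarithmic potential is as in \cite{resh}.

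\begin{lm}\label{length}
Let $F\in Y_+$ be smooth. For every geodesic $c:\R\to\R^2$ and every disc $B(x_0,R)$,
$$|\{s:\ c(s)\in B(x_0,R)\}|\le CR.$$
\end{lm}

\begin{lm}\label{spread}
Let $F\in Y_+$ be smooth, and set $D(R)=Re^{\lambda^*(R)}$. If $|x|=R\ge2$ and the backward geodesics from $(x,v_1)$ and $(x,v_2)$ both meet $B_1$, then
$$|v_1-v_2|\le C\,\frac{D(1)}{D(R)}\ln R.$$
\end{lm}

We record three consequences of the definition of $\lambda^*$:
\begin{equation}\label{pot}
\lambda\le\lambda^*(1)+C\ \text{ on }B_4,\qquad\lambda\le\lambda^*(R)+C\ \text{ on }\partial B_R,\qquad R^{-a_0}D(R)\text{ is nondecreasing.}
\end{equation}

\subsection{Proof of Lemma \ref{length}}
\paragraph{Closed curves.} We first show that a closed piecewise smooth curve without cusps has total absolute geodesic curvature, corners included, at least $2\pi a_0$. After rounding the corners and perturbing, we may assume that the curve is immersed, with only transversal double points. Let $\q U$ be the unbounded component of its complement. Each arc borders $\q U$ on at most one side, since the winding number jumps across it. The corners of $\q U$ have interior angles $\vartheta_i<\pi$. The curvature form of $g$ is $(\mu-F)dx$. Subtracting the Gauss--Bonnet formulas for a large disc and for its intersection with $\q U$, which is an annulus, we get
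$$\int_{\partial\q U}\kappa_g\,ds_g=2\pi-\int_{\R^2\setminus\q U}(\mu-F)+\sum_i(\pi-\vartheta_i)\ge2\pi a_0.$$

\paragraph{Geodesics are nearly straight at a suitable scale.} Let $d\nu=(F+\mu)dz$, and let $\epsilon_0>0$ be a small number depending only on $a_0$. For $x\in\R^2$, let $d=d(x)$ be the largest number in $(0,R]$ such that
\begin{equation}\label{scale}
\int\min\Big(1,\frac d{|x-z|}\Big)d\nu(z)\le\epsilon_0.
\end{equation}
Along any arc $c$ with unit tangent $v$,
\begin{equation}\label{arg}
\nabla\lambda\cdot v^\perp=-\frac1{2\pi}\int\frac d{ds}\arg(c(s)-z)\,(F-\mu)(z)\,dz.
\end{equation}
Suppose that $c$ lies in $B(x,2d)$ and is a graph over some line, and let $z$ be a point not on $c$. One of the two half-lines from $z$ perpendicular to that line misses $c$. So the net change of $\arg(c-z)$ is at most $2\pi$ in absolute value. It is also at most $Cd/|x-z|$ when $|x-z|\ge4d$. Thus the integral of \eqref{arg} along $c$ is $O(\epsilon_0)$, with a universal constant. This has two consequences.
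\begin{itemize}
\item By a continuity argument, the direction of a geodesic arc of length $d$ starting in $B(x,d)$ varies by $O(\epsilon_0)$.
\item A straight segment in $B(x,2d)$ has total absolute geodesic curvature $\int|\nabla\lambda\cdot v^\perp|\,ds=O(\epsilon_0)$, because $\arg(c-z)$ is monotone along it.
\end{itemize}

\paragraph{Geodesics do not return in the same direction.} Let $c$ be a geodesic. Suppose that $c(s_1),c(s_2)\in B(x,\epsilon_0d)$, that $|\dot c(s_1)-\dot c(s_2)|\le\epsilon_0$, and that $s_2>s_1+d$. Then
$$c(s_1+d)-c(s_2)=d\,\big(\dot c(s_1)+O(\epsilon_0)\big).$$
Close up $c|_{[s_1+d,s_2]}$ by the segment from $c(s_2)$ to $c(s_1+d)$. The two corners have exterior angles $O(\epsilon_0)$, so the total absolute curvature is $O(\epsilon_0)$. For $\epsilon_0$ small this contradicts the first step. Dividing $\Sp$ into arcs of length at most $\epsilon_0$, we conclude that $c$ spends a time at most $Cd(x)$ in $B(x,\epsilon_0d(x))$.

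\paragraph{Covering.} Let $\q I(y)=\int|y-z|^{-1}d\nu(z)$. If $d(x)<R$, equality holds in \eqref{scale}. For $y\in B(x,d)$ we have $|y-z|\le2\max(d,|x-z|)$, so in this case $\epsilon_0\le2d\,\q I(y)$. In all cases, $1/d(x)\le1/R+C\q I$ on $B(x,d(x))$.

Vitali's lemma gives points $x_i\in B(x_0,R)$ such that the discs $B(x_i,\epsilon_0d(x_i))$ cover $B(x_0,R)$, while the discs $B^i=B(x_i,\epsilon_0d(x_i)/5)$ are disjoint. The time spent by $c$ in $B(x_0,R)$ is at most
$$C\sum_id(x_i)\le C\sum_i\int_{B^i}\Big(\frac1R+\q I\Big)\le C\int_{B(x_0,2R)}\Big(\frac1R+\q I\Big)\le CR\,\big(1+\nu(\R^2)\big).$$
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{spread}}
For $|y|=r\ge1$ we have $\lambda(y)\ge\frac1{2\pi}\int\ln\big|r-|z|\big|F(z)\,dz-(1-a_0)\ln r-C$. The mean of $\ln|r-|z||$ over $r\in[R/2,R]$ is at least $\ln(R+|z|)-C$. By Jensen's inequality, for $R\ge2$ every curve joining $\partial B_{R/2}$ to $\partial B_R$ has $g$-length at least
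$$\int_{R/2}^R\exp\big(\min_{\partial B_r}\lambda\big)\,dr\ge D(R)/C.$$

Let $c_i$ be the backward geodesic from $(x,v_i)$, stopped when it first reaches $\partial B_1$. Put $R_i=\max|c_i|\ge R$. The $g$-length $l_i$ of $c_i$ is at least $D(R_i)/C$. By Lemma \ref{length} applied to dyadic discs, the polar angle varies along $c_i$ by at most $\int ds/|c_i|\le C\ln R_i$.

Choose a smooth convex function $\phi$, vanishing on $[0,\infty)$, with $\phi''(\ln r)\ge r^2\mu$ and with $\phi'\le-1$ near $-\infty$. This is possible because $\mu$ has compact support in $B_1$. The metric $e^{2\phi(\ln r)}g$ on $\R^2\setminus\{0\}$ is complete, has nonpositive curvature, and equals $g$ outside $B_1$. Its universal cover is a Cartan--Hadamard surface.

Lift $c_1$ and $c_2$ from the same point above $x$. Their other ends are joined by an arc above $\partial B_1$. By \eqref{pot}, the distance between these ends is $l\le CD(1)\ln(R_1R_2)$. The law of cosines in nonpositive curvature gives
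$$l^2\ge l_1^2+l_2^2-2l_1l_2\,v_1\cdot v_2\ge l_1l_2|v_1-v_2|^2.$$
Using \eqref{pot} once more, we obtain
$$|v_1-v_2|\le C\,\frac{D(1)}{D(R)}\,\frac{\ln(R_1R_2)}{(R_1R_2/R^2)^{a_0/2}}\le C\,\frac{D(1)}{D(R)}\ln R,$$
as claimed. \qed

\subsection{Proof of Proposition \ref{solP}}
By \eqref{asym} there is $R_0\ge2$, uniform on bounded subsets of $Y_+$, such that
\begin{equation}\label{convex}
1+x\cdot\nabla\lambda\ge a_0/2\qquad\text{for }|x|\ge R_0.
\end{equation}
At a critical point of $\frac12|c|^2$ along a geodesic, the second derivative is $1+c\cdot\nabla\lambda$. Hence, for $R\ge R_0$, a geodesic arc with both ends in $B_R$ stays in $B_R$.

Suppose first that $F$ is smooth. By Lemma \ref{length}, for $x\in B_R$ the integrand in \eqref{defP} vanishes for $s\ge CR$. Also, each geodesic issued from $B_1$ crosses $\partial B_R$ exactly once, and it does so transversally. Thus $f$ is smooth, and it solves
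\begin{equation}\label{vlasov}
v\cdot\nabla_xf+\partial_\beta\big(f\,\nabla\lambda\cdot v^\perp\big)=S.
\end{equation}
Multiply by $v$ and integrate in $\beta$. Since $\int f\,v^\perp\otimes v^\perp d\beta=P^*$, we get the momentum constraint from \eqref{S}.

By Lemma \ref{length} and \eqref{pot}, we have $f\le Ce^\Lambda$ on $B_2$, and $f\le Ce^\Lambda D(R)/(RD(1))$ for $|x|=R\ge2$. In the latter case, Lemma \ref{spread} gives $\int f\,d\beta\le Ce^\Lambda R^{-1}\ln R$. It also shows that the support of $f(x,\cdot)$ has diameter at most $CR^{-a_0}\ln R$. Now \eqref{decay} follows from \eqref{det}.

Next, let $F_n\ge0$ be measurable, with $(1+r)^{2+\sigma}F_n$ uniformly bounded and $F_n\to F$ weakly-$*$. The associated potentials converge in $C^1_{loc}$. By uniqueness of the limiting geodesics, the flows converge locally uniformly. Taking mollifications of $F$ for $F_n$ and using Fatou's lemma, we extend Lemma \ref{length} to all such $F$. So, for any such sequence and for $x$ in a compact set, the integrals in \eqref{defP} run over a fixed bounded interval. It follows that $P[F]$ is continuous and that $P[F_n]\to P[F]$ locally uniformly.

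This extends \eqref{decay} to all such $F$. Since $\int F_n$ and the corresponding $\Lambda$ are bounded, and $\sigma<2a_0$, we get $\det P[F_n]\to\det P[F]$ in $Y$. This proves continuity. Compactness follows because every bounded sequence in $Y_+$ has a weakly-$*$ convergent subsequence. \qed

\section{The Lichnerowicz equation}\label{lic}
With $P=P[F]$, the Lichnerowicz equation reads $F=\det P[F]$.

\begin{prp}\label{fix}
There is a smooth $F\in Y_+$ such that $F=\det P[F]$ and $\int F\le\int\mu+Q$.
\end{prp}

We use Schaefer's theorem \cite[Theorem 11.3]{gt}: a continuous compact map $\q T$ of a Banach space has a fixed point if the solutions of $F=\varsigma\q T(F)$, $0\le\varsigma\le1$, form a bounded set. We apply it to $\q T(F)=\det P[|F|]$ on $Y$. In view of Proposition \ref{solP}, and of \eqref{decay} in particular, Proposition \ref{fix} reduces to the following lemma.

\begin{lm}
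Let $F\in Y_+$ satisfy $F=\varsigma\det P[F]$ with $0\le\varsigma\le1$. Then $F$ is smooth, $\int F\le A:=\int\mu+Q$, and $\Lambda\le C$, where $C$ depends only on $\mu$, $S$ and $Q$.
\end{lm}

\begin{proof}
The flow of a log-Lipschitz vector field is locally H\"older continuous, hence so is $F$. Whenever $F$ is locally $C^{k,\kappa}$ with $0<\kappa<1$, the function $\lambda$ is locally $C^{k+2,\kappa}$, so the flow and $F$ are locally $C^{k+1,\kappa}$. Thus $F$ is smooth.

Let $P=P[F]$. The pair $(\lambda,\sqrt\varsigma P)$ solves \eqref{sys} with data $(\mu,\sqrt\varsigma J)$, and $|\sqrt\varsigma J|\le\mu$. So Proposition \ref{local} gives, for every disc $B$,
\begin{equation}\label{key}
\int_B(F-\mu)\le\int_{\partial B}\int f\,|v\cdot n|\,d\beta.
\end{equation}

\emph{Large discs.} On $\partial B_R$ with $R\ge R_0$, the function $f$ is supported in outgoing directions. Integrating \eqref{vlasov} over $B_R\times\Sp$ shows that the right-hand side of \eqref{key} equals $\iint S\le Q$. This proves $\int F\le A$. The constants of Section \ref{mom} are therefore independent of $F$ and $\varsigma$.

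\emph{Exponential integrability.} Put $\bar\lambda=\lambda-\lambda^*(1)$. For $y\in B_1$ we have $1+|z|\le2+|y-z|$, so
\begin{equation}\label{logb}
-\bar\lambda(y)\le C+\frac1{2\pi}\int\ln\Big(1+\frac2{|y-z|}\Big)F(z)\,dz.
\end{equation}
We may assume $F\ne0$. As in \cite{bm}, Jensen's inequality for the probability measure $F\,dz/\int F$ yields
\begin{equation}\label{BM}
\int_{B_1}e^{-k\bar\lambda}\le C,\qquad k=2\pi/A.
\end{equation}

\emph{Small discs.} Let $y\in B_1$ and $0<d\le1$, and put $B=B(y,2d)$ and $B'=B(y,3d)\subset B_4$. Let $E\subset B_1\times\Sp$ be the set of initial conditions whose forward geodesic meets $B$. Such a geodesic spends a time at least $d$ in $B'$. Using the invariance of $e^{\bar\lambda}dxd\beta$, then Lemma \ref{length} and \eqref{pot}, we find
$$d\int_Ee^{\bar\lambda}\le\int_{B_1\times\Sp}e^{\bar\lambda}\int_0^\infty1_{B'}\circ\varphi_s\,ds=\int_{B'\times\Sp}e^{\bar\lambda}\int_0^\infty1_{B_1}\circ\varphi_{-s}\,ds\le Cd^2.$$
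By H\"older's inequality and \eqref{BM}, the Lebesgue measure of $E$ satisfies $|E|\le Cd^{k/(1+k)}$. The same invariance and Lemma \ref{length} give
$$\int_{B\times\Sp}f=\int_ES\int_0^\infty1_B\circ\varphi_s\,ds\le Cd\,|E|.$$
We average \eqref{key} over the discs centered at $y$ with radii between $d$ and $2d$, and obtain
$$\int_{B(y,d)}F\le Cd^2+\frac1d\int_{B\times\Sp}f\le Cd^{\frac k{1+k}}.$$
Summing over dyadic values of $d$, and using $\int F\le A$ for $|y-z|\ge1$, we see that the integral in \eqref{logb} is bounded. Hence $\Lambda\le C$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{pf2}
Let $F$ be given by Proposition \ref{fix}, and let $P=P[F]$. Then $(\lambda,P)$ is a smooth solution of \eqref{sys}, with $K=e^\lambda P^*\ge0$ and $-Q\le2\pi\alpha\le\int\mu$. We have to determine its behavior at infinity. By \eqref{decay}, we may now take for $\sigma$ any number in $(0,a_0)$. Put $a=1-\alpha\ge a_0$.

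We work on $t\ge t_0=\ln R_0$. There $\ell_t\ge a_0/2$ by \eqref{convex}, and $\ell_{tt}+\ell_{\theta\theta}=\widehat F:=r^2F$. We write $O_k(e^{ct})$ for a function whose derivatives of order at most $k$, in all its variables, are $O(e^{ct})$. Constants may now depend on the solution.

\paragraph{The outgoing geodesics.} Let $\psi=\beta-\theta$. Parametrized by $t$, the outgoing geodesics satisfy
\begin{equation}\label{geo}
\theta'=\tan\psi,\qquad\psi'=\ell_\theta-\ell_t\tan\psi.
\end{equation}
We regard $(\theta,\psi)$ as a function of $t$ and of its value $(\theta_0,\psi_0)$ at $t_0$, with $|\psi_0|\le\psi_1$. Here $\psi_1<\pi/2$ is chosen so close to $\pi/2$ that $[-\psi_1,\psi_1]$ is forward invariant, and that $f$ is supported in $|\psi|<\psi_1$ at $t=t_0$. Since $\nabla(\ell-at)=O(e^{-\sigma t})$ and $\sigma<a$, \eqref{geo} gives $\psi=O(e^{-\sigma t})$.

Let $\partial$ be $\partial_{\theta_0}$ or $\partial_{\psi_0}$, and put $y=\partial\theta$ and $z=\partial\psi+\ell_ty$. Differentiating \eqref{geo} gives the Jacobi equation in the form
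\begin{equation}\label{jac}
y'=\frac{z-\ell_ty}{\cos^2\psi},\qquad z'=\widehat Fy.
\end{equation}
For $\partial=\partial_{\theta_0}$ we start from $y=1$ and $z\ge a_0/2$. As $\widehat F\ge0$, the function $z$ is nondecreasing and $\partial_{\theta_0}\theta\ge\min\big(1,a_0/(2\sup\ell_t)\big)>0$. So $\theta_0\mapsto\theta$ is a diffeomorphism of $\Sp$, and $(t,\theta,\psi_0)$ can also serve as variables. The Wronskian of \eqref{jac} is
\begin{equation}\label{wr}
\q J=\frac{\partial(\theta,\psi)}{\partial(\theta_0,\psi_0)}=\frac{e^{\ell(t_0,\theta_0)}\cos\psi_0}{e^{\ell(t,\theta)}\cos\psi}.
\end{equation}
At fixed $(t,\theta)$ we have $\partial\psi/\partial\psi_0=\q J/\partial_{\theta_0}\theta$. Finally, $G=e^{-\lambda}f$ is constant along these geodesics. So $G=G_0(\theta_0,\psi_0)$, with $G_0$ smooth and compactly supported.

\paragraph{Decay of the derivatives.} We prove by induction that $\widehat F=O_k(e^{-\sigma t})$ for all $k$. This is known for $k=0$. Assume it for some $k$. By \eqref{asym} and interior elliptic estimates, $\ell-at=O_{k+1}(e^{-\sigma t})$. We claim that for $0\le i\le k+1$,
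\begin{equation}\label{ind}
\psi=O_i(e^{-\sigma t}),\quad\text{and the derivatives of $\theta$ of orders $1,\dots,i$ are bounded.}
\end{equation}
This holds for $i=0$. If it holds for some $i\le k$, the coefficients of \eqref{jac} differ by $O_i(e^{-\sigma t})$ from those of the system $y'=z-ay$, $z'=0$, whose solutions are bounded. Gronwall's lemma gives $y,z=O_i(1)$. Then
$$(z-ay)'=-a(z-ay)+O_i(e^{-\sigma t}),$$
so $z-ay$ and $\partial\psi=z-\ell_ty$ are $O_i(e^{-\sigma t})$. The $t$ derivatives of $\theta$ and $\psi$ are $O_i(e^{-\sigma t})$ by \eqref{geo}. This proves \eqref{ind} for $i+1$.

By \eqref{ind}, the symbol $O_k$ has the same meaning in the variables $(t,\theta_0,\psi_0)$ and $(t,\theta,\psi_0)$. By \eqref{wr}, $\q J^{\pm1}=O_k(e^{\mp at})$. It follows that, as functions of these variables:
\begin{itemize}
\item the first derivatives of $G$ with respect to $(t,\theta,\psi)$ are $O_k(e^{at})$, by Cramer's rule and the transport equation;
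\item at fixed $(t,\theta)$, the derivative $\partial\psi/\partial\psi_0$ is $O_k(e^{-at})$, and hence so is the difference of the values of $\psi$ corresponding to two values of $\psi_0$.
\end{itemize}
Formula \eqref{det} reads
$$\widehat F=\frac12e^{2\ell}\iint G(t,\theta,\psi)\,G(t,\theta,\bar\psi)\sin^2(\psi-\bar\psi)\,d\psi\,d\bar\psi.$$
We differentiate it once in $t$ or $\theta$, and only then change variables to $\psi_0,\bar\psi_0$. We obtain
$$\nabla\widehat F=O_k\big(e^{2at}\cdot e^{at}\cdot e^{-2at}\cdot e^{-2at}\big)=O_k(e^{-at}).$$
The four factors come from $e^{2\ell}$, the derivative of $G$, the squared sine and the two Jacobians. Since $a>\sigma$, the induction is complete.

\paragraph{Conclusion.} In the polar frame $v=(\cos\psi,\sin\psi)$, and
$$rP(t,\theta)=\int\frac{G_0\,e^{\ell(t_0,\theta_0)}\cos\psi_0}{\partial_{\theta_0}\theta\,\cos\psi}\;v\otimes v\;d\psi_0.$$
By \eqref{geo} and \eqref{ind}, the $t$ derivative of the integrand at fixed $(\theta,\psi_0)$ is $O_k(e^{-\sigma t})$ for every $k$. Moreover $v\to e_r$. So there is a smooth function $h\ge0$ such that, for all $k$,
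$$rP=h(\theta)\,e_r\otimes e_r+O_k(e^{-\sigma t}),\qquad\lambda=-\alpha t+O_k(e^{-\sigma t}).$$
Hence $\wt\lambda\in H^s_\delta$ and $\wt H,\wt\tau\in H^s_{\delta+1}$ for all $s$, provided $1+\delta<\sigma$. As $\sigma<a_0$ is arbitrary, this is the range of $\delta$ in the theorem.

Finally, we integrate the formula for $rP$ in $\theta$ and let $t\to\infty$. This gives
$$\int_{\Sp}h=\iint G_0\,e^{\ell(t_0,\theta_0)}\cos\psi_0\,d\theta_0d\psi_0=\int_{\partial B_{R_0}}\int f\,v\cdot n\,d\beta=\iint S\le Q.$$
By \eqref{low}, $\Theta\ge2\pi-\int\mu-Q$. Under \eqref{thr}, this is positive for $Q$ close enough to $\int|J|$. The proof of Theorem \ref{main2} is complete. \qed

\end{document}
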